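\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Shokurov's index conjecture and rational singularities]
{Shokurov's index conjecture and rational log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the known obstruction to Shokurov's index conjecture vanishes for rational log canonical singularities, prove the conjecture for a class of such singularities in every dimension, and give non-rational counterexamples for every positive rational minimal log discrepancy.
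\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\CC$.

For a closed point $x$ of a normal $\QQ$-Gorenstein variety $X$, let $r_x(X)$ denote the Cartier index of $K_X$ at $x$. Shokurov asked whether this number is controlled by the minimal log discrepancy.

\begin{conj}[Shokurov, cf.\ {\cite[Question 5.2]{Kaw15}}]\label{conj}
Fix $n\in\ZZ_{>0}$ and $a\in\mathbb{R}_{\ge0}$. Then $r_x(X)$ is bounded as $x\in X$ ranges over the $n$-dimensional $\QQ$-Gorenstein singularities with $\mld_x(X)=a$.
\end{conj}

The answer is affirmative for surfaces \cite{CH21}, for canonical threefolds \cite{Kaw15}, for toric singularities \cite{Amb09}, and for quotient singularities \cite{NS25}. For $a=0$, Ishii \cite{Ish00} and Fujino \cite{Fuj01} treated dimension three. In higher dimensions this case follows from the index theorem for Calabi--Yau pairs in the preprint \cite{OAI26} (see Proposition \ref{prop:zero}). On the other hand, Nakamura and Shibata \cite{NS26b} disproved the conjecture for $(n,a)=(3,1)$. Their examples are quotients by virtually free actions. They are log canonical (lc) but not klt, and all their discrepancies are integers, although their indices are unbounded. This phenomenon cannot occur on klt varieties \cite[Theorem 3.10]{NS26a}.

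We show that it is controlled by an Euler characteristic. Let $x\in X$ be lc, and let $Z$ be the minimal lc center through $x$, with $Z=X$ if $X$ is klt at $x$. Let $\eta$ be the generic point of $Z$, and let $r_\eta(X)$ be the Cartier index of $K_X$ at $\eta$. Let $d_x(X)$ be the least common denominator of the log discrepancies of the divisors whose centers contain $x$. Both $r_\eta(X)$ and $d_x(X)$ divide $r_x(X)$.

\begin{thm}[$=$ Theorem \ref{thm:formula}]\label{main1}
Let $x\in X$ be an $n$-dimensional lc singularity, and let $F_\eta$ be the reduced fiber over $\eta$ of a projective resolution of $X$.
\begin{enumerate}
\item $r_x(X)$ divides $\chi(F_\eta,\OO_{F_\eta})\cdot\lcm\bigl(d_x(X),r_\eta(X)\bigr)$.
\item If $X$ has rational singularities at $\eta$, then
\[
r_x(X)=\lcm\bigl(d_x(X),r_\eta(X)\bigr).
\]
In particular, $r_x(X)$ divides $N(n)\,d_x(X)$, where $N(n)$ depends only on $n$.
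\end{enumerate}
\end{thm}

In the examples of \cite{NS26b}, the center $Z$ is a curve and $F_\eta$ has genus one, so the Euler characteristic is zero. Our second result bounds the index itself when $Z$ is a curve. Recall that the \emph{source} of $Z$ is a minimal lc center dominating $Z$ on a dlt modification of $X$.

\begin{thm}[$=$ Theorem \ref{thm:curve}]\label{main2}
Fix $n$ and $\varepsilon>0$. Let $x\in X$ be an $n$-dimensional lc singularity with $\mld_x(X)\ge\varepsilon$. Suppose that $Z$ is a curve, that $X$ has rational singularities at $\eta$, and that the components of a general fiber of the source over $Z$ are rationally connected (possibly points). Then $r_x(X)$ is bounded in terms of $n$ and $\varepsilon$.
\end{thm}

The rationality of $X$ cannot be dropped from either theorem, and the value $a=1$ in \cite{NS26b} is not special.

\begin{thm}[see Theorem \ref{thm:examples} and Remark \ref{rmk:sharp}]\label{main3}
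Let $a=p/q$ with integers $p\ge2$ and $q\ge1$. Then Conjecture \ref{conj} fails for $(n,a)$ whenever $n\ge p+2$. It also fails for threefolds satisfying all the assumptions of Theorem \ref{main2} except rationality.
\end{thm}

Let us outline the proofs. A finite order automorphism of the minimal lc center has a fixed point on a resolution, since the center has rational singularities. We use this point to degenerate $F_\eta$ to a projective scheme on which the automorphism acts freely, and Theorem \ref{main1} follows. The argument is in the spirit of the work of Esnault, Levine, and Wittenberg \cite{ELW15} on indices of varieties over Henselian fields. For Theorem \ref{main2}, rationality provides an lc stratum that is invariant under the monodromy around $x$. We then apply two boundedness theorems of Birkar to this stratum. Theorem \ref{main3} is obtained by varying the construction in \cite{NS26b}.

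We do not settle the klt case of Conjecture \ref{conj}, which remains the main open problem. Our results concern the non-klt case. They suggest that the conjecture should be posed for all rational lc singularities, a class which contains the klt ones.

\section{Preliminaries}

We use the terminology of \cite{KM98} and \cite{Kol13}. We write $a_E(X)$ for the log discrepancy of a prime divisor $E$ over $X$, and $\mld_x(X)$ for the infimum of $a_E(X)$ over the divisors with center $x$. Resolutions are projective, and $X$ is shrunk around $x$ whenever necessary.

An action of a finite group on a normal variety is \emph{virtually free} if it is free in codimension one on every normal equivariant proper birational model. This holds if and only if the action is free on some such model \cite[Proposition 3.8]{NS26a}.

If $X$ is lc, the minimal lc center $Z$ through $x$ is unique, and it is normal and has rational singularities near $x$ (\cite[Theorem 9.1]{Fuj11}, \cite[Theorem 7.2]{FG12}).

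\begin{rmk}\label{rmk:cover}
Let $X'\to X$ be a finite cover that is \'etale in codimension one and has a single point $x'$ over $x$. The lc centers of $X'$ are the components of the preimages of the lc centers of $X$. Each component of the preimage of $Z$ is therefore a minimal lc center through $x'$. By uniqueness, the reduced preimage $Z'$ of $Z$ is irreducible, and it is the minimal lc center through $x'$.

This applies to the index one cover. Put $r=r_x(X)$, and let $\theta$ generate $\OO_X(rK_X)$. Then $\OO_{X'}(K_{X'})$ has a generator $\sigma$ with $\sigma^r=\theta$, on which the Galois group $\mu_r$ acts by a faithful character. The subgroup acting trivially on $Z'$ is the inertia group at $\eta$, which has order $r_\eta(X)$.
\end{rmk}

\begin{lem}\label{lem:rat}
Let $\pi\colon Y\to V$ be a resolution, and let $T\subset V$ be a subvariety with generic point $\xi$. Suppose that $V$ has rational singularities at $\xi$ and that $F=\pi^{-1}(T)_{\mathrm{red}}$ is a simple normal crossing divisor. Then $F_\xi$ is geometrically connected and $H^i(F_\xi,\OO_{F_\xi})=0$ for $i>0$. Moreover, the dual complex of the geometric fiber $F_{\bar\xi}$ is $\QQ$-acyclic.
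\end{lem}

\begin{proof}
It suffices to treat the fiber over a general closed point of $T$. After cutting $V$ by general hyperplanes, we may assume that $T$ is a point. The vanishing is then \cite[Lemma 1.2]{Nam01}, and connectedness follows from normality. The $i$-th complex cohomology group of the dual complex is a subquotient of $H^i(F,\OO_F)$, which gives the last assertion.
\end{proof}

\begin{lem}\label{lem:dlt}
Suppose that $X$ is lc and $Z\ne X$. Then there is a $\QQ$-factorial dlt modification $f\colon(Y,E)\to X$, with $K_Y+E=f^*K_X$, such that $F=f^{-1}(Z)_{\mathrm{red}}$ is a union of components of $E$.
\end{lem}

\begin{proof}
Take a $\QQ$-factorial dlt modification $(Y_0,E_0)$ on which an lc place $P$ with center $Z$ appears. For a small rational number $\delta>0$, a $(K_{Y_0}+E_0-\delta P)$-MMP over $X$ ends with a minimal model \cite[Theorem 1.1]{Bir12}. Its steps are $P$-positive, so $P$ is not contracted. On this model $-P$ is nef over $X$, and hence $P$ is the whole preimage of $Z$. A $\QQ$-factorial dlt modification of the resulting crepant pair has the required property.
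\end{proof}

The main theorem of \cite{OAI26}, together with the known cases of dimension at most three, is the following. For a fixed dimension and a fixed finite set of rational coefficients, there is an $N>0$ such that $N(K_F+\Delta)\sim0$ for every connected projective slc pair with $K_F+\Delta\sim_{\QQ}0$. We use it only through the next proposition, whose proof follows the method of \cite{Fuj01}.

\begin{prop}\label{prop:zero}
There is a positive integer $N(n)$ such that $r_\eta(X)$ divides $N(n)$ for every lc singularity of dimension at most $n$.
\end{prop}

\begin{proof}
The case $Z=X$ is trivial. Otherwise we cut $X$ and its index one cover by general hyperplanes at a general point of $Z$, and so assume that $Z=\{x\}$. Take $(Y,E)$ and $F$ as in Lemma \ref{lem:dlt}. Adjunction gives a connected projective slc pair $(F,\Delta)$ with standard coefficients and $K_F+\Delta\sim_{\QQ}0$. Its coefficients lie in a finite set depending only on $n$ by \cite[Theorem 1.5]{HMX14}. Hence, for a bounded even integer $N$, there is a trivializing section $\tau$ of $N(K_F+\Delta)$.

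We use the notation of Remark \ref{rmk:cover}. Let $Y'$ be the normalization of $Y$ in $\CC(X')$, and let $F'\subset Y'$ be the reduced preimage of $F$. It is connected, because it is the fiber over $x'$. It is a $\QQ$-Cartier divisor on a variety of klt type, so it is Cohen--Macaulay \cite[Corollary 5.25]{KM98}. Thus $F'$ is connected in codimension one.

At the generic point of an lc center of $(Y,E)$, the pair is simple normal crossing and $Y'\to Y$ is \'etale. Therefore $u=\Res(\sigma^N)/\tau$ is a rational function on $F'$ that is regular wherever two components meet in codimension one. Its $r$-th power $\Res(\theta^N)/\tau^r$ is a nonzero constant. Hence $u$ is constant on each component, and thus on $F'$. It follows that $\mu_r$ fixes $\sigma^N$, that is, $r$ divides $N$.
\end{proof}

Finally, we recall two results of Birkar in the form in which we need them.

\begin{thm}\label{thm:birkar}
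Let $(W,\Delta)$ be an lc pair of dimension at most $n$, and let $h\colon W\to C$ be a projective surjective morphism with connected fibers onto a smooth curve. Suppose that $K_W+\Delta\sim_{\QQ}0$ over $C$.
\begin{enumerate}
\item \textup{(\cite{Bir22})} Let $S$ be a normal lc center of $(W,\Delta)$ dominating $C$. Then the finite part of the Stein factorization of $S\to C$ has degree at most a constant $c(n)$.
\item \textup{(\cite{Bir23})} Suppose that $(W,\Delta)$ is $\varepsilon$-lc with $\varepsilon>0$ and that a general fiber of $h$ is rationally connected. Then $(W,\Delta+\delta h^*z)$ is lc for every $z\in C$, where $\delta=\delta(n,\varepsilon)>0$.
\end{enumerate}
\end{thm}

\section{Virtually free actions and the Cartier index}

In this section, we prove Theorem \ref{main1}. The key point is the following restriction on virtually free actions. In the klt case the fiber $Y_\eta$ below is a point, and we recover \cite[Theorem 3.10]{NS26a}.

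\begin{thm}\label{thm:euler}
Let a finite group $G$ act virtually freely on an lc variety $X'$ and fix a closed point $x'$. Let $Z'$ be the minimal lc center through $x'$. Put $X=X'/G$, let $\eta$ be the generic point of the image of $Z'$ in $X$, and let $Y\to X$ be a resolution. If $g\in G$ acts on $Z'$ with order $m$, then $m$ divides $\chi(Y_\eta,\mathcal F)$ for every coherent sheaf $\mathcal F$ on $Y_\eta$.
\end{thm}

\begin{proof}
Let $Y'$ be the normalization of $Y$ in $\CC(X')$. The cover $Y'\to Y$ is \'etale in codimension one, so it is \'etale by purity. We divide $X'$, $Y'$, and $G$ by the subgroup acting trivially on $Z'$. Thus we may assume that $G$ acts faithfully on $Z'$, and that $g$ has order $m>1$. In particular, $\dim Z'>0$.

Now $X'\to X$ is \'etale over $\eta$. By Remark \ref{rmk:cover}, its fiber over $\eta$ is the generic point $\eta'$ of $Z'$. Hence
\begin{equation}\label{eq:fiber}
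Y'\times_{X'}\eta'=Y_\eta\times_\eta\eta',
\end{equation}
where $G$ acts on the right hand side through the second factor.

\begin{claim}\label{claim:dvr}
There is a $g$-invariant divisorial valuation ring $R\subset\CC(Z')$, centered at $x'$, such that $g$ acts trivially on its residue field $\kappa$.
\end{claim}

\begin{proof}[Proof of Claim]
Take a $g$-equivariant resolution of $Z'$ whose reduced fiber $D$ over $x'$ is a simple normal crossing divisor. Since $Z'$ has rational singularities, Lemma \ref{lem:rat} shows that
\[
\sum_i(-1)^i\operatorname{tr}\bigl(g\mid H^i(D,\OO_D)\bigr)=1.
\]
By the Lefschetz formula for singular projective varieties \cite{BFQ79}, $g$ fixes a point of $D$. At this point, choose local coordinates $u_j$ on the resolution with $g^*u_j=\zeta^{b_j}u_j$, where $\zeta$ is a primitive $m$-th root of unity and the $b_j$ are positive integers. Consider the monomial valuation with weights $b_j$. It is divisorial and $g$-invariant. Its residue field is generated by Laurent monomials of weight zero, all of which are fixed by $g$.
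\end{proof}

The Grothendieck group of coherent sheaves on $Y_\eta$ is generated by the direct images of the sheaves $\OO_W$, where $W$ is the normalization of a closed subvariety of $Y_\eta$. It therefore suffices to show that $m$ divides $\chi(W,\OO_W)$ for each such $W$.

By \eqref{eq:fiber}, the normal scheme $W\times_\eta\eta'$ is finite over the generic fiber of $Y'\times_{X'}\Spec R$. Let $\mathcal W$ be the normalization of $Y'\times_{X'}\Spec R$ in $W\times_\eta\eta'$. Since $R$ is excellent, $\mathcal W$ is projective and flat over $R$, and its generic fiber is $W\times_\eta\eta'$. The group $\langle g\rangle$ acts on $\mathcal W$. This action is free, because $\mathcal W\to Y'$ is equivariant and $G$ acts freely on $Y'$.

By Claim \ref{claim:dvr}, the action on the special fiber $\mathcal W_\kappa$ is $\kappa$-linear. Hence $\mathcal W_\kappa\to Q:=\mathcal W_\kappa/\langle g\rangle$ is an \'etale cover of degree $m$ of projective $\kappa$-schemes. By flatness and Riemann--Roch \cite[Example 18.3.9]{Ful98}, we obtain
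\[
\chi(W,\OO_W)=\chi(\mathcal W_\kappa,\OO_{\mathcal W_\kappa})=m\,\chi(Q,\OO_Q).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:formula}
Let $x\in X$ be an $n$-dimensional lc singularity, and put $e=\lcm(d_x(X),r_\eta(X))$.
\begin{enumerate}
\item $r_x(X)/e$ divides $\chi(F_\eta,\OO_{F_\eta})$, where $F_\eta$ is the reduced fiber over $\eta$ of any resolution $\pi\colon Y\to X$.
\item If $X$ has rational singularities at $\eta$, then $r_x(X)=e$, and this number divides $N(n)\,d_x(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $m=r_x(X)/e$. Let $X'\to X$ be the index one cover of the Weil divisor $eK_X$. It has Galois group $\mu_m$ and a single point over $x$. Since $d_x(X)$ divides $e$, the divisor $\pi^*(eK_X)$ is integral, and hence Cartier. Thus the normalization of $Y$ in $\CC(X')$ is \'etale over $Y$, and the action of $\mu_m$ on $X'$ is virtually free. Since $r_\eta(X)$ divides $e$, the cover $X'\to X$ is \'etale over $\eta$. Hence $\mu_m$ acts faithfully on the minimal lc center of $X'$, and (1) follows from Theorem \ref{thm:euler}.

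For (2), we may choose $\pi$ so that $\chi(F_\eta,\OO_{F_\eta})=1$. This is clear if $Z=X$, and it follows from Lemma \ref{lem:rat} otherwise. Thus $m=1$. The last assertion follows from Proposition \ref{prop:zero}.
\end{proof}

\section{The case of one-dimensional lc centers}

In this section, we prove Theorem \ref{main2}. Take $f\colon(Y,E)\to X$ and $F$ as in Lemma \ref{lem:dlt}. By a \emph{stratum} we mean an lc center of $(Y,E)$ contained in $F$. After shrinking $X$, every stratum dominates $Z$. The minimal strata are birational to each other over $Z$ \cite[Theorems 4.40 and 4.45]{Kol13}, and any of them is a source of $Z$.

Each stratum $W$ is normal. By adjunction, it carries a dlt boundary $\Delta_W$ with standard coefficients such that $K_W+\Delta_W\sim_{\QQ}(K_Y+E)|_W$ (see \cite[Section 4.2]{Kol13}).

\begin{thm}\label{thm:curve}
For every $n$ and $\varepsilon>0$, there is a number $r(n,\varepsilon)$ with the following property. Let $x\in X$ be an $n$-dimensional lc singularity such that
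\begin{enumerate}
\item $\mld_x(X)\ge\varepsilon$,
\item $Z$ is a curve and $X$ has rational singularities at $\eta$, and
\item the components of a general fiber of the source over $Z$ are rationally connected.
\end{enumerate}
Then $r_x(X)\le r(n,\varepsilon)$.
\end{thm}

\begin{proof}
The curve $Z$ is smooth at $x$. Let $t$ be a local parameter at $x$, and put $K=\CC((t))$. Set $r=r_x(X)$ and $m=r/r_\eta(X)$. By Proposition \ref{prop:zero}, it suffices to bound $m$.

\begin{claim}\label{claim:stratum}
There is a stratum $W$, with Stein factorization $W\to Z_1\to Z$, such that $Z_1\to Z$ is unramified at some point $z_1$ over $x$.
\end{claim}

\begin{proof}[Proof of Claim]
Take a resolution of $Y$ on which the reduced preimage $\widetilde F$ of $F$ is a simple normal crossing divisor. By Lemma \ref{lem:rat}, the dual complex of $\widetilde F\times_Z\Spec\overline K$ is $\QQ$-acyclic. The group $\operatorname{Gal}(\overline K/K)\simeq\widehat{\ZZ}$ acts on this complex through a finite cyclic group. By the topological Lefschetz theorem, it preserves a cell. The image of the corresponding subvariety is a Galois invariant irreducible subvariety $T$ of $F_{\overline K}$.

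Let $W$ be the smallest stratum such that $T\subset W_{\overline K}$. The connected component of $W_{\overline K}$ containing $T$ is Galois invariant. It therefore gives a $K$-point of $Z_1$ over $\Spec K\to Z$. We take $z_1$ to be its specialization.
\end{proof}

Choose a minimal stratum $S\subset W$, and let
\[
S\xrightarrow{\ h\ }Z_2\longrightarrow Z_1
\]
be the Stein factorization. Theorem \ref{thm:birkar}(1), applied to $(W,\Delta_W)\to Z_1$, gives $\deg(Z_2/Z_1)\le c(n)$. Fix $z_2\in Z_2$ over $z_1$, and let $e$ be the ramification index of $Z_2\to Z$ at $z_2$. By Claim \ref{claim:stratum}, we have
\begin{equation}\label{eq:e}
e\le c(n).
\end{equation}

Next, we bound the singularities of $(S,\Delta_S)$. This pair is klt, because $S$ is a minimal stratum. Its restriction to a general fiber of $h$ is a klt Calabi--Yau pair with standard coefficients. By the global ACC, this restriction is $\varepsilon_0$-lc for some $\varepsilon_0=\varepsilon_0(n)>0$ (see \cite[Lemma 2.48]{Bir19}). On the other hand, $h^{-1}(z_2)$ is contained in $f^{-1}(x)$. By the easy direction of adjunction \cite[17.2]{Kol92}, every divisor over $S$ with center in $h^{-1}(z_2)$ has log discrepancy at least $\mld_x(X)$.

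Hence, over a neighborhood of $z_2$, the pair $(S,\Delta_S)$ is $\varepsilon'$-lc with $\varepsilon'=\min\{\varepsilon,\varepsilon_0,1\}$. By Theorem \ref{thm:birkar}(2),
\begin{equation}\label{eq:lc}
(S,\Delta_S+\delta h^*z_2)\ \text{ is lc for }\ \delta=\delta(n,\varepsilon').
\end{equation}
If $S$ is a curve, this holds directly with $\delta=\varepsilon'$.

We now compare $\delta$ with $m$. Let $X'\to X$ be the index one cover, with the notation of Remark \ref{rmk:cover}. Then $Z'\to Z$ is a cover of smooth curves of degree $m$ that is totally ramified at $x$. Let $Y'$ be the normalization of $Y$ in $\CC(X')$. Let $\nu\colon S'\to S$ be the normalization of a component of the preimage of $S$ in $Y'$.

At the generic point of $S$, the pair $(Y,E)$ is simple normal crossing, and $Y'\to Y$ is the \'etale cover given by an $r$-th root of $\theta$. Hence $S'$ is obtained by taking an $r$-th root of the rational $r$-canonical form $\Res_S\theta$, whose divisor is $-r\Delta_S$. It follows that $\nu$ has ramification index $k$ along a prime divisor whose coefficient in $\Delta_S$ is $1-1/k$. Therefore
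\[
K_{S'}=\nu^*(K_S+\Delta_S).
\]

Let $P\subset S'$ be a prime divisor lying over $z_2$. The morphism $S'\to Z$ factors through $Z'$, so $\operatorname{ord}_P(t)\ge m$. Thus the coefficient of $P$ in $\nu^*h^*z_2$ is at least $m/e$. By \eqref{eq:lc}, the pair $(S',\delta\nu^*h^*z_2)$ is lc, and hence $\delta m/e\le1$. Together with \eqref{eq:e}, this gives
\[
r_x(X)=r_\eta(X)\,m\le N(n)\,c(n)/\delta.\qedhere
\]
\end{proof}

\section{Counterexamples for all positive rational values}

In this section, we prove Theorem \ref{main3}. The example of \cite{NS26b} is a quotient of the product of an elliptic cone and a line. We replace both factors by more general singularities.

\begin{eg}\label{eg}
Let $v\in V$ be an lc singularity such that $K_V$ is Cartier and $\mld_v(V)=0$. Suppose that the fiber over $v$ of a log resolution $\widetilde V\to V$ has positive first Betti number. Cusp singularities and cones over abelian varieties have these properties.

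For every $m\ge1$, this fiber has a connected \'etale $\mu_m$-cover. By proper base change, after replacing $V$ with an \'etale neighborhood of $v$, the cover extends to an \'etale cover $\widetilde V_m\to\widetilde V$. Let $\widetilde V_m\to V_m\to V$ be the Stein factorization. Then $V_m\to V$ is \'etale in codimension one and has a single point $v_m$ over $v$. In particular, $\mld_{v_m}(V_m)=0$, and $\OO_{V_m}(K_{V_m})$ has a $\mu_m$-invariant generator.

Let $o\in T$ be the vertex of an affine klt variety with a good $\mathbb G_m$-action, and put $\ell=r_o(T)$. The sheaf $\OO_T(\ell K_T)$ has a homogeneous generator. Its weight $w$ is nonzero, since $|w|/\ell$ is the log discrepancy of the valuation given by the grading. For $m$ coprime to $w$, let $\mu_m\subset\mathbb G_m$ act diagonally on $V_m\times T$, and put
\[
X_m=(V_m\times T)/\mu_m.
\]
Let $x\in X_m$ be the image of $(v_m,o)$.
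\end{eg}

\begin{thm}\label{thm:examples}
In Example \ref{eg}, we have $\mld_x(X_m)=\mld_o(T)$ and $r_x(X_m)=\ell m$, while $d_x(X_m)$ divides $\ell$. Consequently, Conjecture \ref{conj} fails for $a=p/q$ with $p\ge2$ in every dimension $n\ge p+2$.
\end{thm}

\begin{proof}
Let $\widetilde T\to T$ be an equivariant log resolution. The group $\mu_m$ acts freely on $\widetilde V_m\times\widetilde T$. The quotient is thus a log resolution of $X_m$ with the same discrepancies as $\widetilde V_m\times\widetilde T\to V_m\times T$. Hence $d_x(X_m)$ divides $\ell$, and
\[
\mld_x(X_m)=\mld_{v_m}(V_m)+\mld_o(T)=\mld_o(T).
\]

The morphism $V_m\times T\to X_m$ is \'etale in codimension one. Hence $jK_{X_m}$ is Cartier at $x$ if and only if $\ell$ divides $j$ and $\mu_m$ acts trivially on the fiber of $\OO(jK_{V_m\times T})$ at $(v_m,o)$. The weight on this fiber is $jw/\ell$. Since $m$ is coprime to $w$, the index is $\ell m$.

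For the last assertion, take $T=\mathbb A^p/\mu_q$, where $\mu_q$ acts by scalars. Then $\mld_o(T)=p/q$. Take $V$ to be a cone over an abelian variety of dimension $n-p-1$.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Take $T=\mathbb A^1$, and let $V$ be a two-dimensional cusp. Then $X_m$ is a threefold with $\mld_x(X_m)=1$ and index $m$. Its minimal lc center is a curve, and the source is a curve coming from a node of the exceptional cycle. Thus Theorem \ref{thm:curve} fails without rationality. Here the dual complex is a circle, and the monodromy rotates it without preserving any cell.
\end{rmk}

\begin{rmk}
A nonzero Euler characteristic can also contribute to the index. Let $V$ be the cone over a K3 surface with an Enriques involution, polarized by the pullback of an ample line bundle on the quotient. The involution acts on $V$, and it acts on a generator of $\OO_V(K_V)$ by $-1$. Let it act on $\mathbb A^2$ by $-1$, put $X=(V\times\mathbb A^2)/\mu_2$, and let $x$ be the image of the origin. Then $d_x(X)=r_\eta(X)=1$, whereas $r_x(X)=\chi(F_\eta,\OO_{F_\eta})=2$. Hence equality can hold in Theorem \ref{thm:formula}(1) for non-rational singularities.
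\end{rmk}

\end{document}
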